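# The adjoint torsion form at ideal points: a short proof by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard bounded the vanishing order of the adjoint Reidemeister torsion form at an ideal point of a character curve by the Euler characteristic of a dual surface. We give a short proof: after two generators are put in normal form, Cramer's rule expresses the torsion through a single Jacobian matrix. The proof needs no hypothesis on the limiting representation of the surface group. The same calculation also treats the finite points.

## 1. Results

Let $M$ be a compact connected oriented 3-manifold whose boundary is a torus, and let $\Gamma=\pi_1M$. Let $k$ be an algebraically closed field of characteristic $0$. Write $X(M)$ for the $\mathrm{SL}_2$-character scheme, and $\bar X(M)$ for the augmented one, which also records a peripheral eigenvalue.

Let $Y$ be the smooth projective model of a generically reduced one-dimensional component of $\bar X(M)$ that contains an irreducible character. Following Porti [P] and Marché [Ma], Bénard [B] regards the adjoint torsion as a rational differential form $\tau$ on $Y$. Section 2 recalls the definition. We write $v(\tau)$ for its vanishing order at $v\in Y$.

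**Theorem A.** *Let $v$ be an ideal point of $Y$. Suppose that a Culler–Shalen surface dual to $v$ consists of $n$ parallel copies of a connected essential surface $\Sigma$ that cuts $M$ into two handlebodies. Then $v(\tau)\le-\nu(\chi(\Sigma)+1)$ for some integer $1\le\nu\le n$. In particular, if $\chi(\Sigma)<0$, then*
$$v(\tau)\le -n\,(\chi(\Sigma)+1).$$

**Previous work.** The displayed bound is Bénard's main theorem [B, Theorem 1.3], and I know of no other proof. He assumes that some character of $Y$ is irreducible on $\pi_1\Sigma$, which implies $\chi(\Sigma)<0$. The version proved in the body of his paper [B, Theorem 7.1] also assumes that the limiting character of $\pi_1\Sigma$ is not central.

That proof chooses residually non-abelian models and computes the cohomology of the three pieces over the valuation ring and the residue field. It then estimates the torsion of the Mayer–Vietoris sequence by filtering the residual adjoint representations and expanding a determinant order by order.

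**What is new.** The proof in Section 3 uses none of these steps. It consists of a normal form, one $3\times3$ determinant, Poincaré duality on $\Sigma$, and the implicit function theorem. It removes the non-centrality hypothesis and weakens irreducibility to $\chi(\Sigma)<0$. It also gives an exact formula for $v(\tau)$, equation (5).

The same formula handles finite points, which [B] treats by a separate mapping-cone argument.

**Theorem B.** *Let $v$ be a finite point of $Y$, lying over a character $\theta$. Assume that $\theta(\gamma)\ne\pm2$ for some $\gamma\in\Gamma$. This is automatic if $b_1(M)=1$, as is assumed in [B].*

*(a) We have $v(\tau)\le0$.*

*(b) If $\theta$ is irreducible, then $v(\tau)=-\ell+(m-1)+v(H)$. Here $\ell$ is the length of the torsion submodule of $\Omega_{X(M)/k}\otimes\mathcal O_v$, and $m=\min_\gamma v(\operatorname{tr}_\gamma-\theta(\gamma))$. The peripheral matrix $H$ of Section 2 is written in a basis of an invariant lattice.*

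*(c) Let $b_1(M)=1$, let $\varphi\colon\Gamma\to\mathbb Z$ be onto, and let $\theta=\alpha^\varphi+\alpha^{-\varphi}$. If $\alpha^2$ is a simple root of the Alexander polynomial $\Delta$, then $v(\tau)=0$.*

Parts (a) and (c) recover the first assertion of [B, Theorem 1.1] and [B, Theorem 1.2]. Part (b) is a corrected form of the pole-order formula in [B, Theorem 1.1]; the final remark explains the difference.

**Sources of ideas.** The use of two lattices at bounded distance comes from [CS] and [B]. The normal form (2) is the classical one of Vogt and Fricke [G]. The determinant arising from (4) reflects the known torsion form of the free group of rank two [HP]. Jacobian formulas for the adjoint torsion appear in [Yo, TY] for particular families of manifolds, and in [MW] for gluing equations. Step 4 is an elementary version of the classical fact that a Poincaré residue has no zeros on the normalization of a curve. The proof of B(c) follows an idea of Yamaguchi [Ya].

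## 2. The torsion form

Fix $v\in Y$ and a uniformizer $t\in k(Y)$. Put $K=k((t))\supset k(Y)$, $\mathcal O=k[[t]]$ and $\mathfrak g=\mathfrak{sl}_2(K)$. A dot denotes $d/dt$. For a vector or matrix, $v$ denotes the least valuation of an entry. We use the entries $\xi_{11},\xi_{12},\xi_{21}$ as coordinates on $\mathfrak g$.

The form $\tau$ is defined from the following data [B, §§2–4]. We take nothing from [B] beyond this definition.

* The tautological representation $\rho\colon\Gamma\to\mathrm{SL}_2(K)$ is absolutely irreducible. It comes with an eigenvalue $\lambda\colon\pi_1\partial M\to K^*$. The traces of $\rho$ and the values of $\lambda$ generate $k(Y)$.
* The restriction of $\rho$ to $\pi_1\partial M$ is diagonalizable and non-central. Let $H\in\mathfrak g$ act by $\pm1$ on the $\lambda^{\pm1}$-eigenline. It is a flat section of the adjoint local system $\mathfrak g$ over $\partial M$.
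* We have $H^0(M;\mathfrak g)=0$. The cocycle $z=\dot\rho\rho^{-1}$ gives a basis of $H^1(M;\mathfrak g)$. Evaluation on $[\partial M]\otimes H$ through the trace form is an isomorphism $\beta\colon H^2(M;\mathfrak g)\to K$.

Let $\langle x_0,\dots,x_r\mid R_1,\dots,R_r\rangle$ be a presentation of $\Gamma$ whose 2-complex is simple homotopy equivalent to $M$. Put $g_i=\rho(x_i)$ and $N=3r$. The twisted cochain complex is
$$\mathfrak g\xrightarrow{d^0}\mathfrak g^{r+1}\xrightarrow{d^1}\mathfrak g^r=K^N,$$
where $d^0\xi=(g_i\xi g_i^{-1}-\xi)_i$ and $d^1$ is the Fox Jacobian. We view $\beta$ as a row vector on $K^N$.

By definition $\tau=\pm P\,dt$, where $P\in K^*$ is the torsion of this complex with the above cohomology bases. Explicitly,
$$P\,\det(\eta,d^1c_2,\dots,d^1c_N)=\beta(\eta)\,\det(d^0,z,c_2,\dots,c_N)\tag{1}$$
for all $\eta\in\mathfrak g^r$ and $c_2,\dots,c_N\in\mathfrak g^{r+1}$. Up to sign, $P$ is independent of the presentation and of conjugating $\rho$ by $\mathrm{GL}_2(K)$.

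## 3. Proof of Theorem A

Write $M=M_0\cup_\Sigma M_1$. Handlebodies have connected boundary, so $\partial\Sigma\neq\emptyset$. Take the base point on $\partial\Sigma$ and put $\Gamma_i=\pi_1M_i$. The group $\pi_1\Sigma$ is free on loops $\gamma_1,\dots,\gamma_r$, where $r=1-\chi(\Sigma)$.

Replacing $M_0$, $M_1$ and $\Sigma$ by roses gives a presentation as in Section 2. Its generators are free bases of $\Gamma_0$ and $\Gamma_1$, and there are $r+1$ of them because $\chi(M)=0$. Its 2-cells are $\gamma_j\times[0,1]$. Thus each $R_j$ is a word in the generators of $\Gamma_0$ followed by a word in those of $\Gamma_1$.

We must show that $v(\tau)\le(r-2)\nu$ for some $1\le\nu\le n$.

### Step 1. A normal form

The dual surface lifts to the preimage of the edge midpoints under an equivariant map from $\widetilde M$ to the tree of lattices in $K^2$ [CS, S]. A path across its $n$ sheets crosses $n$ midpoints. So $\Gamma_0$ and $\Gamma_1$ fix vertices at distance at most $n$.

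Choose such fixed vertices at minimal distance $\nu$. Then $\nu\ge1$, since otherwise all traces would be integral and $v$ would be finite. Represent the two vertices by
$$\Lambda_0=\mathcal Oe_1+\mathcal Oe_2,\qquad \Lambda_1=\mathcal Oe_1+t^\nu\Lambda_0 .$$

By minimality, $\Gamma_0$ does not preserve $\mathcal Oe_1+t\Lambda_0$, and $\Gamma_1$ does not preserve $\mathcal Oe_1+t^{\nu-1}\Lambda_0$. We can therefore number the generators so that $x_0\in\Gamma_0$, $x_1\in\Gamma_1$, and
$$v((g_0)_{21})=0,\qquad v((g_1)_{12})=-\nu.$$

The product $g=g_0g_1$ has integral first column, and $v(g_{22})=-\nu$. Hence $v(\operatorname{tr}g)=-\nu$. By Hensel's lemma, $g$ has an eigenvalue $q\in K$ with $v(q)=\nu$. A corresponding eigenvector is
$$e_1'=e_1-\frac{g_{21}}{g_{22}-q}\,e_2\ \in\ e_1+t^\nu\Lambda_0 .$$

Put $e_2'=-g_0^{-1}e_1'$. Since $(g_0)_{21}$ is a unit, $(e_1',e_2')$ is a basis of $\Lambda_0$, and $(e_1',qe_2')$ is a basis of $\Lambda_1$. Moreover $g_0e_2'=-e_1'$ and $g_1e_1'=-qe_2'$. In the basis $(e_1',e_2')$ we thus have
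$$g_0=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad g_1=\begin{pmatrix}0&q^{-1}\\-q&b\end{pmatrix},\qquad a,b,q\in\mathcal O,\quad 1-q^2\in\mathcal O^*.\tag{2}$$
With $U=\operatorname{diag}(1,q)$, both $\rho(\Gamma_0)$ and $U^{-1}\rho(\Gamma_1)U$ lie in $\mathrm{SL}_2(\mathcal O)$.

### Step 2. Cramer's rule

Regard $a,b,q$ as variables. For $i\ge2$, regard $g_i$ (if $x_i$ is a generator of $\Gamma_0$) or $U^{-1}g_iU$ (if it is a generator of $\Gamma_1$) as a variable in $\mathrm{SL}_2$. Then $\rho$ is an $\mathcal O$-point of the smooth $N$-dimensional variety
$$W=\mathbb A^3\times\mathrm{SL}_2^{\,r-1}.$$
Take local coordinates $w=(w_1,\dots,w_N)$ centred at its reduction modulo $t$: translates of $a,b,q$, and three coordinates on each factor $\mathrm{SL}_2$. Now $\rho$ is an arc $w(t)$. Put $m=v(w(t))\ge1$, so that $v(\dot w)=m-1$.

Evaluated on these variables, each relator has the form $CUC'U^{-1}$ with $C,C'$ regular on $W$. Hence the $N$ functions
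$$f=\big((R_j)_{11}-1,\ \ q\,(R_j)_{12},\ \ (R_j)_{21}\big)_{1\le j\le r}$$
are regular on $W$. They vanish on the arc. Let $J=(\partial f/\partial w)(w(t))$.

Let $\iota\colon K^N\to\mathfrak g^{r+1}$ have as its $l$-th column $\big((\partial g_i/\partial w_l)\,g_i^{-1}\big)_i$, evaluated on the arc. Then $\iota\dot w=z$. Put
$$A=d^1\iota,\qquad D=\det(d^0,\iota).$$
Since $R_j=I$ on the arc, the Leibniz rule shows that $A$ is the derivative of $(R_j)_j$. So $J=QA$, where $Q$ multiplies each of the $r$ coordinates $\xi_{12}$ by $q$.

In (1), take the $c$'s to be all but one of the columns of $\iota$. Cramer's rule gives an identity of $N\times N$ matrices, in which adj denotes the adjugate:
$$P\,\operatorname{adj}A=D\,\dot w\,\beta .\tag{3}$$

We now compute $D$. The columns belonging to the factors $\mathrm{SL}_2$ split off as blocks of unit determinant, because $\det\operatorname{Ad}U=1$. In the first two copies of $\mathfrak g$, the columns belonging to $a,b,q$ are
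$$\left(\begin{pmatrix}0&1\\0&0\end{pmatrix},0\right),\qquad \left(0,\begin{pmatrix}0&0\\q&0\end{pmatrix}\right),\qquad \left(0,\begin{pmatrix}-q^{-1}&0\\-b&q^{-1}\end{pmatrix}\right).$$
They involve only three of the six coordinates, with minor $\pm1$. The other three coordinates of $d^0\xi$ are
$$\begin{aligned}(g_0\xi g_0^{-1}-\xi)_{11}&=-[\,2\xi_{11}+a\xi_{12}\,],\\ (g_0\xi g_0^{-1}-\xi)_{21}&=-[\,\xi_{12}+\xi_{21}\,],\\ (g_1\xi g_1^{-1}-\xi)_{12}&=-q^{-2}\,[\,q^2\xi_{12}+\xi_{21}\,].\end{aligned}\tag{4}$$
The three bracketed forms are integral, and their determinant $2(1-q^2)$ is a unit. So $v(D)=-2v(q)$.

Put $\beta'=\beta Q^{-1}$. Since $\operatorname{adj}J=q^r(\operatorname{adj}A)Q^{-1}$, identity (3) becomes $P\operatorname{adj}J=q^rD\,\dot w\,\beta'$. Taking valuations,
$$\boxed{\,v(\tau)=(r-2)\,v(q)+(m-1)+v(\beta')-v(\operatorname{adj}J).\,}\tag{5}$$
It remains to prove that
$$(m-1)+v(\beta')\le v(\operatorname{adj}J).\tag{6}$$

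### Step 3. We have $v(\beta')\le0$

Let $L_0=\mathfrak{sl}_2(\mathcal O)$ and $L_1=UL_0U^{-1}$. The lattice $L_i$ is $\Gamma_i$-invariant and self-dual for the trace form, and $QL_i^r\subset\mathcal O^N$.

Represent $[\partial M]\otimes H$ by a cellular cycle $\sum_j(\gamma_j\times[0,1])\otimes B_j$, so that $\beta(\eta)=\sum_j\operatorname{tr}(\eta_jB_j)$. Intersecting with $\Sigma$, that is, applying the connecting map $H_2(M;\mathfrak g)\to H_1(\Sigma;\mathfrak g)$, gives
$$[\partial\Sigma]\otimes H=\pm\sum_j\gamma_j\otimes B_j.$$

Suppose that $v(\beta')>0$, and let $i\in\{0,1\}$. Then $\beta(L_i^r)\subset t\mathcal O$, so every $B_j$ lies in $tL_i$. Thus $[\partial\Sigma]\otimes H$ vanishes in $H_1(\Sigma;V)$, where $V=\mathfrak g/tL_i$.

By Poincaré duality, the homology sequence of $(\Sigma,\partial\Sigma)$ reads
$$H^0(\Sigma;V)\to H^0(\partial\Sigma;V)\to H_1(\Sigma;V).$$
So the flat section $H$ of $V$ extends from $\partial\Sigma$ over $\Sigma$. It is then defined on all of $\partial M_i=\Sigma\cup(\partial M\cap M_i)$. As $M_i$ is a handlebody, $\pi_1\partial M_i\to\Gamma_i$ is onto. Therefore
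$$g_iHg_i^{-1}-H\in tL_i\qquad(i=0,1).$$

It follows that the three bracketed forms in (4) take values in $t\mathcal O$ at $\xi=H$. Their determinant is a unit, so $H\in tL_0$. This contradicts $\det H=-1$.

### Step 4. Proof of (6)

Suppose first that all $(N-1)\times(N-1)$ minors of $\partial f/\partial w$ vanish at $w=0$. Along the arc they then have valuation at least $m$, and (6) follows from Step 3.

Otherwise $v(\operatorname{adj}J)=0$, and the formal implicit function theorem applies to $N-1$ of the equations. It shows that all the $w_l(t)$ are power series in one of them, say $s$. Then $v(s)=m$, the representation $\rho$ has entries in $F=k((s))$, and $K=F(t)$ has degree $m$ over $F$.

The trace-free part of a non-central peripheral matrix is $\delta H$ for some $\delta\in K^*$. So $\delta H$ has entries in $F$. Hence so does $\delta\beta'$, and $\delta^2=-\det(\delta H)\in F$.

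The field $F(\delta)$ contains all traces of $\rho$ and all eigenvalues $\lambda(\gamma)=\frac12\operatorname{tr}(\rho(\gamma)(I+H))$. It therefore contains $t\in k(Y)$. Thus $K=F(\delta)$ and $m\le2$, which proves (6) if $v(\beta')\le-1$.

If $v(\beta')=0$, then $v(\delta)=v(\delta\beta')\in m\mathbb Z$. So $\delta^2$ has even order in $s$, and is a square in $F$. Hence $\delta\in F$ and $m=1$, and (6) holds again.

By (5) and (6), $v(\tau)\le(r-2)\nu=-\nu(\chi(\Sigma)+1)$. If $\chi(\Sigma)<0$, then $r-2\ge0$ and we may replace $\nu$ by $n$. ∎

## 4. Proof of Theorem B

At a finite point all traces are integral, so $\rho(\Gamma)$ preserves a lattice [CS, S].

**The hypothesis.** Suppose that $\theta$ takes only the values $\pm2$. After conjugating and twisting by a sign, $\rho$ is then integral and unipotent upper triangular modulo $t$. Its image modulo each $t^j$ is a unipotent linear group over $k$, hence torsion-free nilpotent. If $b_1(M)=1$, every such quotient of $\Gamma$ is cyclic. Then $\rho$ is abelian, a contradiction.

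**Part (a).** Choose $\gamma$ with $\theta(\gamma)\neq\pm2$. By Hensel's lemma, $\rho(\gamma)$ has an eigenvector $e_1$ whose eigenvalue $q$ is a unit, with $1-q^2$ a unit.

By irreducibility, the orbit of $e_1$ spans an invariant lattice. Two vectors of the orbit form a basis of this lattice. Translating them, we obtain a basis $(e_1,-\rho(x_0)^{-1}e_1)$ for some $x_0\in\Gamma$. Put $x_1=x_0^{-1}\gamma$. In this basis $\rho$ is integral and (2) holds.

Adjoin $x_0$ and $x_1$, with their defining relations, to a presentation given by a spine of $M$. Step 2 applies with the $g_i$, $i\ge2$, as variables. Indeed $q$ is now invertible near $w=0$, so $f$ is regular there whatever the relators are.

In place of Step 3, we show that
$$v(\beta')=v(\beta)=v(H)\le0.\tag{7}$$
The first equality holds because $q$ is a unit, and the last inequality because $\det H=-1$. Put $j=v(\beta)$. Since $\rho$ is integral, $j\ge v(H)$. Conversely, $[\partial M]\otimes H$ vanishes in $H_2(M;\mathfrak g/t^jL_0)$. By Poincaré duality on $M$, the matrix $H$ is $\Gamma$-invariant modulo $t^jL_0$. Then (4) gives $H\in t^jL_0$, proving (7).

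Step 4 applies unchanged. As $v(q)=0$, (5) and (6) give $v(\tau)\le0$.

**Part (b).** Near $w=0$, the scheme $Z=\{f=0\}$ is defined by the equations $R_j=I$, since $\det R_j=1$. As $D$ is a unit, the conjugation map $\mathrm{PGL}_2\times W\to\mathrm{SL}_2^{\,r+1}$ is étale there. So is its base change $\mathrm{PGL}_2\times Z\to\operatorname{Hom}(\Gamma,\mathrm{SL}_2)$.

Over the irreducible characters, $\operatorname{Hom}(\Gamma,\mathrm{SL}_2)\to X(M)$ is a principal $\mathrm{PGL}_2$-bundle [L]. Hence $Z\to X(M)$ is étale at $w=0$. The two definitions of $m$ therefore agree, and $\Omega_{X(M)/k}\otimes\mathcal O\cong\operatorname{coker}J^{\mathsf T}$.

The matrix $J$ has rank $N-1$, so its Smith normal form gives $\ell=v(\operatorname{adj}J)$. Now apply (5) and (7).

**Part (c).** Twist $d^0$ and $d^1$ by $T^\varphi$, where $T$ is a new variable, and keep $\iota$ fixed. This gives $A(T)$ and $D(T)$ over $\mathcal O[T^{\pm1}]$. The ratio $\det A(T)/D(T)$ is the torsion of the twisted complex, in the convention of [T].

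Modulo $t$, the representation $\operatorname{Ad}\rho$ is triangular with diagonal characters $\alpha^{2\varphi},1,\alpha^{-2\varphi}$. By the Milnor–Turaev formula [T], the torsion of $M$ twisted by $T^\varphi$ alone is $\Delta(T)/(T-1)$. So, modulo $t$ and up to a nonzero monomial,
$$\frac{\det A(T)}{D(T)}=\prod_{j=-1}^{1}\frac{\Delta(\alpha^{2j}T)}{\alpha^{2j}T-1}.$$

The polynomial $\Delta$ is symmetric, and $\Delta(1)\ne0$ because $b_1(M)=1$. Hence the product has a simple zero at $T=1$. Put $A'=\frac{dA}{dT}(1)$. Since $D$ is a unit, so is
$$u=\frac{d}{dT}\det A(T)\Big|_{T=1}=\operatorname{tr}\big((\operatorname{adj}A)A'\big).$$

By (3), $Pu=D\,\beta(A'\dot w)$. The cochain $A'\dot w=\frac{d}{dT}\big(d^1(T)z\big)\big|_{T=1}$ represents the Bockstein of $z$ for the first-order twist, which is $\pm\varphi\smile z$. On $\pi_1\partial M$ we have $\operatorname{tr}(zH)=2\dot\lambda/\lambda$. Therefore
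$$Pu=\pm2D\,\big\langle\varphi\smile\dot\lambda/\lambda,\ [\partial M]\big\rangle .$$
At a finite point $\lambda$ takes values in $\mathcal O^*$, so the right side is integral. Thus $v(\tau)\ge0$, and (a) gives equality. ∎

**Remark on part (b).** In [B, Theorem 1.1], the pole order at an irreducible character is stated to be the length of the torsion of $\Omega_{\bar X(M)/k}\otimes\mathcal O_v$. This agrees with (b) when $m=1$ and some peripheral trace differs from $\pm2$ at $v$. In that case $v(H)=0$ and $\bar X(M)\to X(M)$ is étale.

In the remaining cases I prove (b), and claim neither the printed formula nor its stated consequence for smooth points. Some correction is needed. For the trefoil, near an irreducible character with parabolic meridian, the fibre product defining $\bar X(M)$ is
$$\operatorname{Spec}k[y^{\pm1},\varepsilon]/(\varepsilon^2,\ \varepsilon(y^2-1)),$$
where $y$ and $\varepsilon-1$ are the eigenvalues of the meridian and the Seifert fibre. The torsion of $\Omega_{\bar X(M)/k}\otimes\mathcal O_v$ has length one at $y=1$. However, $\tau$ is a constant multiple of $dy/y$ [B, §6.2] and has no pole there.

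## References

[B] L. Bénard, *Reidemeister torsion form on character varieties*, Algebr. Geom. Topol. 20 (2020), 2821–2884. Numbering follows the latest version of arXiv:1612.06237.

[CS] M. Culler and P. B. Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983), 109–146.

[G] W. M. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, arXiv:0901.1404.

[HP] M. Heusener and J. Porti, *Holomorphic volume forms on representation varieties of surfaces with boundary*, Ann. H. Lebesgue 3 (2020), 341–380.

[L] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973), 81–105.

[Ma] J. Marché, *Character varieties in SL₂ and Kauffman skein algebras*, arXiv:1510.09107.

[MW] S. Ming and B. Wu, *Adjoint Reidemeister torsion from hyperbolic gluing equations*, arXiv:2609.29299.

[P] J. Porti, *Torsion de Reidemeister pour les variétés hyperboliques*, Mem. Amer. Math. Soc. 128 (1997), no. 612.

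[S] J.-P. Serre, *Trees*, Springer, 1980.

[T] V. Turaev, *Introduction to Combinatorial Torsions*, Birkhäuser, 2001.

[TY] A. T. Tran and Y. Yamaguchi, *Adjoint Reidemeister torsions of once-punctured torus bundles*, arXiv:2109.07058.

[Ya] Y. Yamaguchi, *Limit values of the non-acyclic Reidemeister torsion for knots*, arXiv:math/0512277.

[Yo] S. Yoon, *A vanishing identity on adjoint Reidemeister torsions of twist knots*, arXiv:2002.12576.
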